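# Images of zero-difference balanced functions: an exact criterion, odd-degree lifts, and doubly exponentially many strongly regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlet, Gong and Tan proved that the image of a quadratic zero-difference balanced function $G(x^{p^t+1})$ is a partial difference set, and found 15 new strongly regular graphs in this way. We strengthen their theorem in three ways. First, we replace "quadratic" by a necessary and sufficient condition, valid in every finite abelian group. Second, we show that every partial difference set in $\mathbb F_Q$, and every function $G(x^d)$ producing one, lifts to $\mathbb F_{Q^k}$ for every odd $k$. This gives new infinite families of parameters, including one through the Fiedler–Klin graph. Third, for the negative Latin square parameters of Carlet, Gong and Tan on $v$ vertices, with $p^t$ fixed, we construct at least $2^{v^{1/3}}$ non-isomorphic graphs in all large dimensions, and $2^{v^{1/2-o(1)}}$ in almost all dimensions.

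## 1. Introduction

### 1.1 Conventions

Let $B$ be an abelian group of order $v>1$ and let $D\subseteq B\setminus\{0\}$. The *eigenvalues* of $D$ are the sums $\chi(D)=\sum_{x\in D}\chi(x)$, where $\chi$ is a nontrivial character.

All partial difference sets (PDS) below are regular, so they are the connection sets of strongly regular Cayley graphs. We use the standard character criteria [11, 12]:

- $D$ is a PDS if and only if its eigenvalues lie in a set $\{\rho,\sigma\}$ of two real numbers. Then $\mu=|D|+\rho\sigma$ and $\lambda=\mu+\rho+\sigma$.
- If $|D|=(v-1)/2$, then $D$ is a Paley type PDS if and only if its eigenvalues are $(-1\pm\sqrt v)/2$. It is a skew Hadamard difference set if and only if they are $(-1\pm\sqrt{-v})/2$.

Let $u\equiv1\pmod d$ be an integer and put $r=(u-1)/d$. We say that $D$ has *type* $(u,d)$ if $v=u^2$, $|D|=(v-1)/d$, and the eigenvalues of $D$ lie in $\{r,r-u\}$. Such a set is a PDS with parameters
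$$(u^2,\ r(u+1),\ r^2+3r-u,\ r^2+r).$$
It is of negative Latin square type if $u>0$ and of Latin square type if $u<0$.

A map from a set of size $v$ to $B$ is *$d$-to-1* if $0$ has one preimage and every other nonempty fibre has size $d$.

For $d\mid v-1$, call $F:\mathbb F_v\to\mathbb F_v$ a *$d$-orbit function* if $F(0)=0$ and its nonempty fibres are the orbits of the group of $d$-th roots of unity. Equivalently, $F(x)=G(x^d)$, where $G(0)=0$ and $G$ is injective on $\{x^d:x\in\mathbb F_v\}$. Such a function is $d$-to-1. It is also zero-difference balanced: $F(x+a)=F(x)$ has exactly $d-1$ solutions for each $a\ne0$.

Every subset of $\mathbb F_v^*$ of size $(v-1)/d$ is the nonzero image of some $d$-orbit function. The question is which images are partial difference sets.

### 1.2 Previous results

**Theorem (Carlet, Gong, Tan [3, Theorem 2]).** *Let $q=p^t$ with $t\ge1$, and let $v=q^{2m}$. The nonzero image of a quadratic $(q+1)$-orbit function on $\mathbb F_v$ has type $((-q)^m,q+1)$.*

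Their theorem also includes the case $d=2$, due to Weng, Qiu, Wang and Xiang [16], where the image is of Paley or skew Hadamard type. By computer they obtained 15 new graphs with parameters $(256,85,24,30)$. The best related results that we know are as follows.

*The hypothesis.* Kölsch and Polujan [9, Theorem 4.2] treated plateaued $d$-to-1 maps of $\mathbb F_p^n$ with $d>2$. They proved that $d=p^t+1$ with $2t\mid n$, and determined the amplitudes of all components. The conclusion of [3] for plateaued maps follows quickly from this. In particular, plateaued maps give no further parameters.

*The parameters.* Feng and Xiang [5], Momihara [12] and others extended particular cyclotomic strongly regular graphs of index $d$ to infinite families. Momihara's results cover several subfield examples and ten of the eleven sporadic examples of Schmidt and White. The exception is the graph $(243,22,1,2)$. These constructions need arithmetic conditions, and they reach extension degrees composed of primes dividing $d$. For example, the set $\{1\}\subset\mathbb F_8$ is extended to the fields of order $8^{7^i}$.

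*The number of graphs.* For odd $m$, partial spreads give $2^{\Omega(\sqrt v)}$ sets with the parameters of [3]. For even $m$, the negative Latin square case, the largest supply we know comes from unions of uniform cyclotomic classes [2]. It consists of $\binom{e}{e/(q+1)}$ sets, where $e=q^{m'}+1$ and $m'$ is the odd part of $m$. This is at most $2^{v^{1/4}+1}$, and it gives a single graph when $m$ is a power of 2. Quadratic functions give at most $2^{O(\log^3v)}$ graphs. Momihara's product construction [13] needs $2d\mid p^i+1$ in a $p$-group, which is impossible for $d=p^t+1$.

### 1.3 New results

**Theorem A (the exact hypothesis).** *Let $B$ be an abelian group of order $v>1$, let $d\ge2$, and let $D\subseteq B\setminus\{0\}$ have size $(v-1)/d$. Put*
$$X(\chi)=1+d\chi(D).$$
*Thus $X(\chi)=\sum_x\chi(F(x))$ for any $d$-to-1 map $F$ with nonzero image $D$. The following are equivalent.*

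*(a) $X(\chi)/\sqrt v$ is an algebraic integer for every nontrivial $\chi$.*

*(b) Either $d\ge3$ and $D$ has type $(u,d)$ for some integer $u$, or $d=2$ and $D$ is a Paley type PDS or a skew Hadamard difference set.*

Theorem A contains the quoted theorems of [3], [9] and [16]. For $d=2$ and sets already known to be skew, a criterion of this kind goes back to Chen, Xiang and Sehgal [4].

**Theorem B (lifting).** *Let $Q$ be a prime power and $k=2l+1$ an odd positive integer. There is an explicit map $\Phi:\mathbb F_Q^k\to\mathbb F_Q$, with $\Phi^{-1}(0)=\{0\}$, such that the following holds for every $D\subseteq\mathbb F_Q^*$. The set $\Phi^{-1}(D)$ has $|D|\frac{Q^k-1}{Q-1}$ elements, and its eigenvalues are exactly*
$$Q^l\rho+|D|\,\frac{Q^l-1}{Q-1},\qquad \rho\text{ an eigenvalue of }D.$$
*In particular, if $D$ is a PDS, then so is $\Phi^{-1}(D)$.*

*Moreover, every $d$-orbit function on $\mathbb F_Q$ with nonzero image $D$ lifts explicitly to a $d$-orbit function on $\mathbb F_{Q^k}$ with nonzero image $\Phi^{-1}(D)$.*

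There is no restriction on $D$, and even trivial choices give nontrivial graphs. An additive subgroup of order $P$, with $0$ removed, has eigenvalues $P-1$ and $-1$. This gives the following.

**Corollary.** *Let $1<P<Q$ be powers of the same prime and let $k=2l+1\ge3$. There is a strongly regular Cayley graph on $\mathbb F_Q^k$ with valency and restricted eigenvalues*
$$(P-1)\frac{Q^k-1}{Q-1},\qquad \rho=(P-1)\frac{Q^{l+1}-1}{Q-1},\qquad \sigma=\rho-PQ^l.$$
*If $Q=P^a$, its connection set can be taken to be the nonzero image of the lift of the norm map $x^d$, where $d=1+P+\dots+P^{a-1}$.*

The parameters of [3] for odd $m$ are the case $Q=P^2$. In all other cases $(\rho-\sigma)^2\ne v$, so the graphs are of neither Latin square nor negative Latin square type. Here are some examples of Theorem B.

| Starting set $D$ | $k$ | Parameters of the lift |
|---|---|---|
| $\{1\}\subset\mathbb F_Q$, with $Q\ge4$ even | 3 | $(Q^3,\ Q^2+Q+1,\ Q+4,\ Q+2)$ |
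| $\{1\}\subset\mathbb F_8$ | 5 | $(32768,\ 4681,\ 684,\ 666)$ |
| $\{\pm1\}\subset\mathbb F_{27}$ | 3 | $(19683,\ 1514,\ 145,\ 114)$ |
| the $(243,22,1,2)$ PDS | 3 | $(3^{15},\ 1304446,\ 118405,\ 118604)$ |

For $Q=8$ the first row gives the parameters $(512,73,12,10)$ of the sporadic graph of Fiedler and Klin [6]. The last row starts an infinite family through the example left out in [12]. Individual small members of these families may be known from computer constructions such as [8]. To our knowledge, the families in this generality are new.

**Theorem C (the number of graphs).** *Fix a prime power $q$. For even $m$ put $v=q^{2m}$. Let $g(m)$ be the number of non-isomorphic Cayley graphs of sets of type $(q^m,q+1)$ in $(\mathbb F_v,+)$.*

1. *For all sufficiently large even $m$, we have $g(m)\ge2^{v^{1/3}}$.*
2. *If $m\to\infty$ through even integers whose largest prime factor is $o(m)$, then $g(m)\ge2^{v^{1/2-o(1)}}$.*

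Part 2 applies to the powers of 2, and also to a set of even integers of relative density one. It matches the exponent $1/2$ that partial spreads give in the Latin square case. We do not obtain this exponent for every even $m$. Almost none of these graphs come from quadratic functions, since there are too few such functions.

## 2. Proof of Theorem A

If (b) holds, then $X(\chi)$ is one of $u$, $(1-d)u$ or $\pm\sqrt{\pm v}$. So (a) holds.

Now assume (a). Note that $\gcd(d,v)=1$. Regard $X=X(\chi)$ as a random variable, with $\chi$ uniform among the $v-1$ nontrivial characters. Fourier inversion and Parseval's identity for the function $1_{\{0\}}+d\,1_D$ give
$$\mathbb E X=0,\qquad \mathbb E|X|^2=\frac{v(1+d(v-1))-v^2}{v-1}=(d-1)v. \tag{1}$$

The Galois group of $\mathbb Q(e^{2\pi i/v})$ permutes the nontrivial characters and commutes with complex conjugation. In particular it preserves the distribution of $X$. We also use the following consequence of the AM–GM inequality.

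> $(*)$ If a nonempty finite family of positive real algebraic integers has rational product, then its mean is at least 1. Equality holds only if all its members equal 1.

**The case $d\ge3$.** Let $X'$ be an independent copy of $X$. Both $|X-X'|^2/d^2$ and $|X-X'|^2/v$ are algebraic integers. Since $\gcd(d^2,v)=1$, so is $|X-X'|^2/(d^2v)$.

The product of the nonzero values of this quantity, over all pairs of nontrivial characters, is Galois invariant and hence rational. By $(*)$ and (1),
$$\Pr(X\ne X')\le\frac{\mathbb E|X-X'|^2}{d^2v}=\frac{2(d-1)}{d^2}<\frac12. \tag{2}$$

Let $u$ be a most likely value of $X$, and put $\pi=\Pr(X=u)$. Then $\pi\ge\Pr(X=X')>1/2$. Also $2\pi(1-\pi)\le\Pr(X\ne X')$, so (2) gives
$$\pi\ge1-1/d.$$

Since $\pi>1/2$, the value $u$ is Galois invariant, and so $u\in\mathbb Z$. As $(u-1)/d$ is an algebraic integer, $u\equiv1\pmod d$. In particular $u\ne0$, and (a) gives $u^2\ge v$.

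Since $\mathbb EX=0$, we have $\pi<1$, and the mean of $X$ conditioned on $X\ne u$ is $-\pi u/(1-\pi)$. By Cauchy–Schwarz,
$$(d-1)v=\mathbb E|X|^2\ \ge\ \pi u^2+\frac{\pi^2u^2}{1-\pi}=\frac{\pi}{1-\pi}\,u^2\ \ge\ (d-1)v.$$
Equality holds throughout. Hence $u^2=v$, $\pi=1-1/d$, and $X=(1-d)u$ whenever $X\ne u$. So $D$ has type $(u,d)$.

**The case $d=2$.** We have $X\ne0$, because $-1/2$ is not an algebraic integer. Applying $(*)$ to the numbers $|X|^2/v$ and using (1), we get $|X|^2=v$ for every nontrivial $\chi$.

Choose $\varepsilon=\pm1$ with $\varepsilon v\equiv1\pmod4$. Since $X^2=1+4(\chi(D)+\chi(D)^2)$, the number $X^2-\varepsilon v$ is divisible by 4. By (a) it is also divisible by the odd number $v$. So $(X^2-\varepsilon v)/(4v)$ is an algebraic integer whose conjugates all have absolute value at most $1/2$. It is therefore zero. Thus $X=\pm\sqrt{\varepsilon v}$, which gives (b). ∎

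**Recovering the earlier theorems.** Let $F$ be a plateaued $d$-to-1 map of $\mathbb F_p^n$; every quadratic map is plateaued. Then $X\overline X$ is $0$ or $p^{n+i}$ with $i\ge0$. There is only one prime above $p$ in $\mathbb Z[e^{2\pi i/p}]$, so $p^n$ divides $X^2$ and (a) holds.

For $d=2$ we recover the result of [16]. For $d\ge3$, the proof shows that $|X|=\sqrt v$ for a proportion $1-1/d$ of the nontrivial characters, and $|X|=(d-1)\sqrt v$ for the rest. Hence $d-1=q$ is a power of $p$, and $q+1\mid v-1$ forces $v=q^{2m}$. This is the theorem of [9]. Finally, $u\equiv1\pmod{q+1}$ gives $u=(-q)^m$, which is the theorem of [3].

## 3. The lifting construction

Put $K=\mathbb F_Q$ and $k=2l+1$. Fix a nontrivial additive character $\psi$ of $K$. For a function $f$ on $K$ or $K^k$, write $\widehat f(b)=\sum_wf(w)\psi(b\cdot w)$. We write $\delta$ for the indicator function of $\{0\}$, and $[\,\cdot\,]$ for the indicator of a condition.

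### 3.1 Two partitions of $K^k\setminus\{0\}$

The cyclic pattern below is borrowed from Turyn's construction of odd powers of conference matrices [15], whose cubic case is due to Goldberg [7]. We apply it to arbitrary subsets of $K^*$ in place of the quadratic residues. A different construction of many skew Hadamard difference sets in $K^3$ is due to Muzychuk [10].

Index the coordinates of $K^k$ by $\mathbb Z_k$. Let $\mathcal A$ be the family of sets $A\subseteq\mathbb Z_k$ with $A\cap(A+1)=\emptyset$. For $A\in\mathcal A$ put
$$C(A)=\mathbb Z_k\setminus(A\cup(A+1)).$$
This set has $2j+1$ elements, where $j=j(A)=l-|A|$. Define
$$T_A=\{w\in K^k:\ w_i=0\text{ for }i\in A,\ \ w_i\ne0\text{ for }i\in C(A)\},$$
$$T'_A=\{b\in K^k:\ b_i=0\text{ for }i\in A+1,\ \ b_i\ne0\text{ for }i\in C(A)\}.$$

**Lemma 1.** *Each of the families $(T_A)_{A\in\mathcal A}$ and $(T'_A)_{A\in\mathcal A}$ partitions $K^k\setminus\{0\}$.*

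*Proof.* Since $C(A)\ne\emptyset$, no $T_A$ contains $0$. For a subset $A\subseteq\mathbb Z_k$, the statement "$A\in\mathcal A$ and $w\in T_A$" is equivalent to
$$i\in A\iff(w_i=0\text{ and }i-1\notin A)\qquad\text{for all }i\in\mathbb Z_k.$$
Suppose $w_{i_0}\ne0$. The condition at $i_0$ says just that $i_0\notin A$. The remaining conditions then determine, one after another, whether $i_0+1,\dots,i_0+k-1$ lie in $A$. So exactly one set $A$ works.

Reversing the coordinates by $i\mapsto-i$ sends $T'_A$ to $T_{-A-1}$, and $A\mapsto-A-1$ permutes $\mathcal A$. This proves the claim for the second family. ∎

For each $A$, fix an ordering of $C(A)$. Denote the coordinates of $w$ in these positions by $z,x_1,y_1,\dots,x_j,y_j$. Denote those of $b$ by $z',x'_1,y'_1,\dots,x'_j,y'_j$.

### 3.2 A flexible lift

Call a family $(D_\tau)_{\tau\in(K^*)^j}$ of $\kappa$-subsets of $K^*$ *balanced* if the following holds. Whenever one coordinate of $\tau$ runs through $K^*$ and the others are fixed, the resulting $Q-1$ sets cover each element of $K^*$ exactly $\kappa$ times. For $j=0$, the family is a single set and there is no condition.

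**Proposition 2.** *Fix $\kappa$ and put $\theta=\kappa/(Q-1)$. For each $A\in\mathcal A$, let $(D_{A,\tau})_{\tau\in(K^*)^{j(A)}}$ be a balanced family of $\kappa$-subsets of $K^*$. Put*
$$E=\bigcup_{A\in\mathcal A}\{w\in T_A:\ z\in D_{A,(y_1/x_1,\dots,y_j/x_j)}\}.$$
*Then $|E|=\theta(Q^k-1)$. Moreover, for $b\in T'_A$ and $\tau_i=-x'_i/y'_i$,*
$$\widehat{1_E}(b)+\theta=Q^l\left(\widehat{1_{D_{A,\tau}}}(z')+\theta\right). \tag{3}$$

*Proof.* We start with an identity. Suppose that functions $\phi_\tau$ on $K$ satisfy $\phi_\tau(0)=0$, and that their sum over any one coordinate of $\tau$ is zero. Then
$$\sum_\tau\phi_\tau(z)\prod_{i=1}^j[y_i=\tau_ix_i]=
\begin{cases}\phi_{(y_1/x_1,\dots,y_j/x_j)}(z)&\text{if }z\text{ and all }x_i,y_i\text{ are nonzero},\\0&\text{otherwise.}\end{cases} \tag{4}$$
Indeed, if $z=0$, or if exactly one of $x_i,y_i$ is zero for some $i$, then every term vanishes. If $x_i=y_i=0$, then the sum over $\tau_i$ vanishes. In the remaining case exactly one $\tau$ contributes.

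Put $f_{A,\tau}=1_{D_{A,\tau}}-\theta1_{K^*}$. Then $f_{A,\tau}(0)=0$ and $\widehat{f_{A,\tau}}(0)=0$. By balance, the sum of $f_{A,\tau}$ over any one coordinate of $\tau$ is zero. So (4) applies both to $(f_{A,\tau})_\tau$ and to $(\widehat{f_{A,\tau}})_\tau$.

Define a function on all of $K^k$ by
$$g_A(w)=\prod_{i\in A}[w_i=0]\ \sum_\tau f_{A,\tau}(z)\prod_{i=1}^j[y_i=\tau_ix_i].$$
By (4), $g_A$ equals $1_E-\theta$ on $T_A$ and vanishes elsewhere. By Lemma 1,
$$\sum_Ag_A=1_E-\theta(1-\delta). \tag{5}$$

Now take the Fourier transform of $g_A$. Each position $i\in A+1$ contributes a factor $Q[b_i=0]$. Each pair $(x_i,y_i)$ contributes $Q[x'_i+\tau_iy'_i=0]$. Since $|A|+j=l$,
$$\widehat{g_A}(b)=Q^l\prod_{i\in A+1}[b_i=0]\ \sum_\tau\widehat{f_{A,\tau}}(z')\prod_{i=1}^j[x'_i=-\tau_iy'_i].$$
By (4) again, $\widehat{g_A}$ vanishes off $T'_A$. On $T'_A$ it equals $Q^l\widehat{f_{A,\tau}}(z')$ with $\tau_i=-x'_i/y'_i$.

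Transforming (5) at $b=0$ therefore gives $|E|=\theta(Q^k-1)$. Transforming it at $b\in T'_A$ gives (3), by Lemma 1. ∎

### 3.3 Proof of Theorem B

Define $\Phi(0)=0$ and
$$\Phi(w)=z\prod_{i=1}^{j}\frac{x_i}{y_i}\qquad(w\in T_A).$$
The families $D_{A,\tau}=\tau_1\cdots\tau_jD$ are balanced, and the resulting set $E$ is $\Phi^{-1}(D)$. Also
$$\widehat{1_{D_{A,\tau}}}(z')=\widehat{1_D}(z'\tau_1\cdots\tau_j).$$
This runs through all eigenvalues of $D$ as $z'$ runs through $K^*$. Proposition 2 now gives the stated size and eigenvalues.

Next let $F$ be a $d$-orbit function on $K$ with nonzero image $D$. Identify $\mathbb F_{Q^k}$ with $K^k$ as a $K$-vector space, and put $\widetilde F(0)=0$. For $w\in T_A$, let $\widetilde F(w)$ be the vector $z^{-1}w$ with its $z$-coordinate replaced by
$$F(z)\prod_{i=1}^j\frac{y_i}{x_i}.$$
Then $\widetilde F(w)\in T_A$ and $\Phi(\widetilde F(w))=F(z)\in D$.

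Knowing $\widetilde F(w)$ is equivalent to knowing $A$, $z^{-1}w$ and $F(z)$. Hence $\widetilde F(w)=\widetilde F(w')$ if and only if $w'=\zeta w$ with $\zeta^d=1$. So $\widetilde F$ is a $d$-orbit function. Its nonzero image lies in $\Phi^{-1}(D)$, and both sets have $(Q^k-1)/d$ elements, so they are equal. ∎

## 4. Proof of Theorem C

Fix $q$ and put $d=q+1\ge3$. Implied constants may depend on $q$. For even $m$, let $W_m$ be the additive group of $\mathbb F_{q^{2m}}$. Call a subset of $W_m$ *good* if it has type $(q^m,d)$.

For a multiple $c$ of $d$, a *$c$-cover* is a sequence $(D_i)_{i\in\mathbb Z_c}$ of good sets covering each nonzero element of $W_m$ exactly $c/d$ times. Put
$$H_c(m)=\log_2(\text{number of }c\text{-covers of }W_m).$$

The cosets $C_i$ $(i\in\mathbb Z_d)$ of the group of nonzero $d$-th powers are the nonzero images of the quadratic functions $ax^{q+1}$. By Section 2 they are good, so they form a $d$-cover. Repeating this cover shows that $c$-covers exist. Reordering it shows that $H_d(m)\ge1$.

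### 4.1 Multiplying the dimension by an odd number

**Lemma 3.** *Let $m$ be even and $k$ odd. Put $h=(q^{2m}-1)/d$ and $\alpha=(\sqrt h+\sqrt{h+4})/2$. Then*
$$H_d(km)\ge\alpha^{k-1}H_d(m).$$

*Proof.* Take $Q=q^{2m}$ in Section 3. Fix any bijection
$$(\eta,\beta):K^*\to\mathbb Z_d\times\{1,\dots,h\}.$$
For every $A\in\mathcal A$ and every $\mathbf n\in\{1,\dots,h\}^{j(A)}$, choose an arbitrary $d$-cover $(D^{A,\mathbf n}_i)_{i\in\mathbb Z_d}$ of $K$. For $e\in\mathbb Z_d$, put
$$D_{A,\tau}=D^{A,(\beta(\tau_1),\dots,\beta(\tau_j))}_{\,e+\eta(\tau_1)+\dots+\eta(\tau_j)}.$$

As one coordinate of $\tau$ varies, these sets run through $h$ complete $d$-covers. So the families are balanced. Let $E_e$ be the set given by Proposition 2. Here $\theta=1/d$, so (3) shows that $1+d\,\widehat{1_{E_e}}(b)\in\{q^{km},(1-d)q^{km}\}$ for $b\ne0$. Thus $E_e$ is good.

The sets $E_e$ partition each $T_A$, so they form a $d$-cover of $K^k\cong W_{km}$. This cover determines all the chosen covers. Hence
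$$H_d(km)\ge S\,H_d(m),\qquad S=\sum_{A\in\mathcal A}h^{j(A)}.$$

To evaluate $S$, encode $A$ by its indicator sequence around the cycle. This gives
$$\sqrt h\,S=\sum_{A\in\mathcal A}(\sqrt h)^{|C(A)|}=\operatorname{tr}\begin{pmatrix}\sqrt h&1\\1&0\end{pmatrix}^{k}=\alpha^k-\alpha^{-k}.$$
Since $\sqrt h=\alpha-\alpha^{-1}$, we get $S=\alpha^{k-1}+\alpha^{k-3}+\dots+\alpha^{1-k}\ge\alpha^{k-1}$. ∎

### 4.2 Doubling the dimension

The next construction is modelled on Belevitch's squaring of conference matrices (see [15]) and on product constructions for partial difference sets such as Polhill's [14]. Theorem A reduces its verification to a congruence.

**Lemma 4.** *Let $m$ be even and $s=q^m$. If $d\mid c$ and $c<s$, then*
$$H_{2c}(2m)\ge\frac{s}{2c}\,H_c(m).$$

*Proof.* Put $r=(s-1)/d$, which is an integer because $m$ is even. Identify $W=W_m$ additively with $\mathbb F_s^2$, and let $L_0,\dots,L_s$ be its lines through $0$.

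*Step 1: one good set.* Suppose that $D_0,\dots,D_s$ are good subsets of $W$ such that $D_0\cap D_1=\emptyset$ and $D_2,\dots,D_s$ cover each nonzero element exactly $r$ times. Define
$$E=\big(\{0\}\times(D_0\cup D_1)\big)\ \cup\ \bigcup_{i=0}^s(L_i\setminus\{0\})\times D_i\ \subseteq\ W\times W. \tag{6}$$
Then $0\notin E$ and $|E|=(s^2+1)(s^2-1)/d$. Moreover,
$$1_E=\sum_{i=0}^s1_{L_i}\otimes1_{D_i}-r\,\delta\otimes(1-\delta).$$

For all characters $\chi,\chi'$ of $W$, trivial or not, we have:

- $\chi(L_i)\in\{0,s\}$, and $\sum_i\chi(L_i)\equiv s\pmod{s^2}$;
- $\chi'(D_i)\equiv r\pmod s$;
- $\chi'(W\setminus\{0\})\equiv-1\pmod{s^2}$.

Hence $(\chi\otimes\chi')(E)\equiv rs+r\pmod{s^2}$. Since $dr=s-1$, this gives
$$1+d\,(\chi\otimes\chi')(E)\equiv0\pmod{s^2}.$$
By Theorem A, $E$ has type $(u,d)$ with $u=\pm s^2$. As $u\equiv1\equiv s^2\pmod d$ and $d\ge3$, we get $u=s^2$. So $E$ is good in $W\times W\cong W_{2m}$.

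*Step 2: a cover.* Put $n=\lfloor(s-1)/c\rfloor\ge1$. Then $s\le(n+1)c\le2nc$.

Choose $n$ arbitrary $c$-covers of $W$. Form the list $D_2,\dots,D_s$ by concatenating them with $(s-1-nc)/d$ copies of the cover $(C_i)$. Put $D_0=C_0$ and $D_1=C_1$.

For $e\in\mathbb Z_c$, shift the indices within each of these covers by $e$, and replace $C_0,C_1$ by $C_e,C_{e+1}$. The shifted list satisfies the hypotheses of Step 1, so it gives a good set $E_e$.

As $e$ varies, the sets in any fixed position of the list cover each nonzero element $c/d$ times. By (6),
$$\sum_{e\in\mathbb Z_c}1_{E_e}=\frac cd\,(1+\delta)\otimes(1-\delta).$$
Now append the $c$ good sets obtained from the $E_e$ by swapping the two factors of $W\times W$. The indicators of all $2c$ sets add up to
$$\frac cd\big((1+\delta)\otimes(1-\delta)+(1-\delta)\otimes(1+\delta)\big)=\frac{2c}{d}\,(1-\delta\otimes\delta).$$
So they form a $2c$-cover of $W_{2m}$.

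By (6), the set $E_0$ determines the $n$ chosen covers. Hence $H_{2c}(2m)\ge nH_c(m)\ge\frac s{2c}H_c(m)$. ∎

### 4.3 From sets to isomorphism classes

The bound on the automorphism group below uses Babai's distinguishing-set argument [1].

**Lemma 5.** *Let $v=q^{2m}$. At most $2^{O(\log^3v)}$ good subsets of $W_m$ have Cayley graph isomorphic to a given graph $\Gamma$.*

*Proof.* We may assume that $\Gamma$ is the Cayley graph of a good set. Let $M$ be its adjacency matrix. On the orthogonal complement of the all-ones vector, every eigenvalue of $M$ has absolute value at least $(\sqrt v-1)/d\ge\sqrt v/(2d)$. So for distinct vertices $x,y$, the number of vertices adjacent to exactly one of them is
$$\|M(1_{\{x\}}-1_{\{y\}})\|^2\ge\frac{v}{2d^2}.$$

Choose $R=\lceil4d^2\ln v\rceil$ vertices independently and uniformly at random. A given pair $x\ne y$ has identical adjacencies to all of them with probability at most $v^{-2}$. So for some choice, every vertex is determined by its adjacencies to the chosen vertices. An automorphism is then determined by the images of these vertices. Hence $|\operatorname{Aut}\Gamma|\le v^R$.

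An isomorphism from the Cayley graph of $D$ to $\Gamma$ carries the translations to a homomorphism $\varphi:W_m\to\operatorname{Aut}\Gamma$. This homomorphism determines $D$, since for any vertex $x$,
$$D=\{w:\varphi(w)x\text{ is adjacent to }x\}.$$
The group $W_m$ is generated by at most $\log_2v$ elements. So there are at most $v^{R\log_2v}$ such homomorphisms. ∎

### 4.4 Completing the proof

Write $m=2^{a+1}k$ with $k$ odd and $a\ge0$. Let $N$ be the number of good subsets of $W_m$. By Lemma 5,
$$\log_2g(m)\ge\log_2N-O(\log^3v). \tag{7}$$

For $i=0,\dots,a-1$, apply Lemma 4 with $2^{i+1}k$ in place of $m$ and with $c=2^id$. This is allowed because $2^i(q+1)<q^{i+2}\le q^{2^{i+1}}$. We obtain
$$H_{2^ad}(m)\ge q^{m-2k}\,H_d(2k)\prod_{i=0}^{a-1}\frac1{2^{i+1}d}.$$
A $c$-cover is a $c$-tuple of good sets, so $\log_2N\ge H_c(m)/c$. Since $a\le\log_2m$, it follows that
$$\log_2N\ge q^{m-2k}\,H_d(2k)\,2^{-O(\log^2m)}=q^{m-2k}\,H_d(2k)\,v^{-o(1)}. \tag{8}$$

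*Part 1.* Lemma 3, started from $W_2$, gives $H_d(2k)\ge\alpha^{k-1}$ with $h=(q-1)(q^2+1)$. We claim that $\alpha>q^{4/3}$.

- For $q=2$, we have $\alpha=(3+\sqrt5)/2>2.6>2^{4/3}$.
- For $q=3$, we have $\alpha^2>h=20>3^{8/3}$.
- For $q\ge4$, we have $\alpha^2>h>\frac34q^3>q^{8/3}$.

So we can fix $\gamma\in(1/3,1/2]$ with $\alpha\ge q^{4\gamma}$. Since $m\ge2k$, inequality (8) gives
$$\log_2N\ge q^{m-2k+4\gamma k}\,v^{-o(1)}\ge q^{2\gamma m}\,v^{-o(1)}=v^{\gamma-o(1)}.$$
Part 1 now follows from (7).

*Part 2.* Start from $W_2$ and apply Lemma 3 once for each prime factor $\ell$ of $k$, counted with multiplicity. In a step from $m'$ to $\ell m'$ we have $\alpha^2>h\ge q^{2m'}/(d+1)$. Therefore
$$H_d(\ell m')\ge q^{\ell m'-m'}(d+1)^{-\ell/2}H_d(m').$$
Let $\Sigma$ be the sum of these prime factors. Multiplying the inequalities gives
$$H_d(2k)\ge q^{2k-2}(d+1)^{-\Sigma/2}.$$

There are at most $\log_2m$ prime factors, and all but at most one are at most $\sqrt m$. If the largest prime factor of $m$ is $o(m)$, then $\Sigma=o(m)$. So (8) gives
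$$\log_2N\ge q^m\,v^{-o(1)}=v^{1/2-o(1)}.$$
Part 2 now follows from (7). ∎

## References

1. L. Babai, On the complexity of canonical labeling of strongly regular graphs, *SIAM J. Comput.* 9 (1980).
2. A. E. Brouwer, R. M. Wilson, Q. Xiang, Cyclotomy and strongly regular graphs, *J. Algebraic Combin.* 10 (1999), 25–28.
3. C. Carlet, G. Gong, Y. Tan, Quadratic zero-difference balanced functions, APN functions and strongly regular graphs, *Des. Codes Cryptogr.* 78 (2016), 629–654.
4. Y. Q. Chen, Q. Xiang, S. K. Sehgal, An exponent bound on skew Hadamard abelian difference sets, *Des. Codes Cryptogr.* 4 (1994).
5. T. Feng, Q. Xiang, Strongly regular graphs from unions of cyclotomic classes, *J. Combin. Theory Ser. B* 102 (2012).
6. F. Fiedler, M. Klin, A strongly regular graph with the parameters (512, 73, 438, 12, 10) and its dual graph, preprint, TU Dresden, 1998.
7. K. Goldberg, Hadamard matrices of order cube plus one, *Proc. Amer. Math. Soc.* 17 (1966).
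8. A. Kohnert, Constructing two-weight codes with prescribed groups of automorphisms, *Discrete Appl. Math.* 155 (2007).
9. L. Kölsch, A. Polujan, The combinatorial structure and value distributions of plateaued functions, arXiv:2410.00611.
10. M. Muzychuk, On skew Hadamard difference sets, arXiv:1012.2089.
11. S. L. Ma, A survey of partial difference sets, *Des. Codes Cryptogr.* 4 (1994), 221–261.
12. K. Momihara, Strongly regular Cayley graphs, skew Hadamard difference sets, and rationality of relative Gauss sums, arXiv:1202.6414.
13. K. Momihara, New constructions of strongly regular Cayley graphs on abelian groups, arXiv:2005.03183.
14. J. Polhill, New negative Latin square type partial difference sets in nonelementary abelian 2-groups and 3-groups, *Des. Codes Cryptogr.* 46 (2008).
15. R. J. Turyn, On C-matrices of arbitrary powers, *Canad. J. Math.* 23 (1971).
16. G. Weng, W. Qiu, Z. Wang, Q. Xiang, Pseudo-Paley graphs and skew Hadamard difference sets from presemifields, *Des. Codes Cryptogr.* 44 (2007), 49–62.
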